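\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\PW}{\mathbb P\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\Tb}{\bar T}
\newcommand{\mnd}{\mathcal M(n,d)}
\newcommand{\tmnd}{\tilde{\mathcal M}(n,d)}
\newcommand{\IH}{I\!H}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\fa}{\mathfrak a}
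\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\git}{/\!/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Dh}{DH}

\begin{document}

\title[Intersection pairings by Fourier inversion]{Intersection pairings on singular moduli spaces of bundles over a Riemann surface by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Jeffrey, Kiem, Kirwan and Woolf for the intersection cohomology pairings on the moduli space $\mnd$ of semistable bundles of any rank and degree over a compact Riemann surface of genus $g\ge2$. The residue formula for nonsingular moduli spaces is not assumed. The pairings are read off from a Fourier series whose coefficients are found by Stokes' theorem on $U(n)^{2g}$. We also deduce the formula for pairings on the partial desingularisation $\tmnd$.
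\end{abstract}

\maketitle

\section{Introduction}

Let $\mnd$ be the moduli space of semistable bundles of rank $n\ge2$ and degree $d$ over a compact Riemann surface $\Sigma$ of genus $g\ge2$, and let $\tmnd$ be its partial desingularisation \cite{K2,K3}. Jeffrey, Kiem, Kirwan and Woolf \cite[Theorems 33 and 35]{JKKW} showed that the pairings in $\IH^*(\mnd)$ are given by an iterated residue, and that the pairings of Atiyah--Bott classes on $\tmnd$ differ from this residue by wall crossing terms. This paper gives short proofs of both statements, for all $n$ and $d$ and all the Atiyah--Bott classes (see Theorems \ref{t:IH} and \ref{t:desing}). The proof of the first involves no wall crossing and no previously computed pairing. Two constants in the statements of \cite{JKKW} need correcting (see Remarks \ref{r:sign} and \ref{r:factor}).

For coprime $n$ and $d$ the pairings were predicted by Witten \cite{W}. Jeffrey and Kirwan \cite{JK} established them in residue form by a long induction on the rank, crossing walls in a singular and noncompact extended moduli space. Other approaches to the nonsingular case use group-valued moment maps \cite{AMW,Me}, index theory on the moduli stack \cite{TW}, or parabolic wall crossing and Hecke correspondences \cite{ST}. In the singular case the argument of \cite{JKKW} is a reduction to the formula of \cite{JK}. Felisetti and Trapeznikova \cite{FT} have recently found another reduction when $d=0$, using the decomposition theorem and a Hecke correspondence, and Bu and Kiem \cite{BK} have compared several pairings on the semistable stack. These papers also take the formula of \cite{JK} as an input.

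The main simplification offered here is that this input is replaced by a direct calculation of a few pages. Its closest ancestor is Meinrenken's proof \cite{Me} of Witten's formulas. From there we take the restriction to a neighbourhood of the maximal torus and the twisted Duistermaat--Heckman distribution, with Witten's change of variables built in. We need none of the accompanying theory of group-valued moment maps. The differential forms come from a single connection. The product of the positive roots, which enters as in Martin's work \cite{Ma}, kills the singular Fourier coefficients. The other coefficients are found by using matrix entries as sections, a device which appears in \cite{GW}. Orientations can be ignored until the end, when one sign is fixed by positivity. The passage from the series to a residue is due to Szenes \cite{Sz}, and we include a proof; for the link between such series and Duistermaat--Heckman distributions see also \cite{Lo}. The only result on intersection cohomology which we quote is Kiem's theorem \cite{Kiem}, which is already needed to state the formula.

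The paper is arranged as follows. In \S2 we prove two lemmas on Fourier series and recall the wall crossing formula for tori. \S3 introduces the cohomology classes and the residue. In \S4 we integrate over the nonsingular spaces obtained by perturbing the holonomy around a point. \S5 deduces the pairings in $\IH^*(\mnd)$, and \S6 those on $\tmnd$.

\section{Pairings on torus quotients}

Let $\Tb=(\RR/\ZZ)^l$, with standard coordinates $Y=(Y_1,\dots,Y_l)$ on its Lie algebra. We use the Cartan model \cite{GS2}: equivariant forms are invariant forms depending polynomially on $Y$, with differential $d_Y=d-\iota_Y$. If $\Tb$ acts on $Z$ with finite stabilisers, a closed equivariant form $\eta$ is cohomologous to the pullback of a form on $Z/\Tb$, whose integral we write as $\int_{Z/\Tb}\eta$. A unitary representation of $\Tb$ has a Thom form supported in any given ball about $0$. This is a closed homogeneous equivariant form with integral $1$, whose restriction to $0$ is the product of the weights.

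We allow coefficients in the ring $A$ obtained from $\CC[\delta_3,\dots,\delta_n]$ by setting all monomials of some large degree equal to zero. Let $B=(B_1,\dots,B_l)\in A[Y]^l$ satisfy $B(Y)\equiv Y$ modulo $\delta$. As the $\delta_r$ are nilpotent, $B$ has a polynomial inverse and its Jacobian $\det B'$ is a unit in $A[Y]$.

\subsection{Fourier series}

Let $N$ be an oriented $\Tb$-manifold, let $\Delta$ be an open ball about $0$ in a unitary representation, and let
\[ (s,v):N\to(\RR/\ZZ)^l\times\Delta \]
be a proper smooth map, with $s$ invariant and $v$ equivariant. Let $\omega$ be an even equivariant form on $N$ such that
\begin{equation}\label{e:omega}
d_Y\omega=\ip{B(Y)}{ds},\qquad \omega\text{ is an ordinary $2$-form modulo }\delta.
\end{equation}
The second condition makes $e^\omega$ polynomial in $Y$.

\begin{lemma}[cf.\ \cite{Me}]\label{l:DH}
Suppose that $(s_0,0)$ is a regular value of $(s,v)$ and that $\Tb$ acts freely on its preimage $Z$. Let $u$ be the pullback by $v$ of a Thom form with sufficiently small support, and let $\eta$ be a closed equivariant form on $N$. For $\zeta\in(2\pi i\ZZ)^l$ put
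\[ C_\zeta=\frac1{\det B'(Y)}\int_N u\,\eta\,e^{\omega-\ip{\zeta}{s}},\qquad\text{evaluated at }Y=B^{-1}(\zeta). \]
Then $\sum_\zeta C_\zeta e^{\ip{\zeta}{s}}$ is a distribution which is smooth near $s_0$, and its value at $s_0$ is $\pm\int_{Z/\Tb}\eta e^\omega$. The sign depends only on the orientations.
\end{lemma}

\begin{pf}
Given a compactly supported equivariant form $\gamma$, write $\gamma/\det B'=\sum_kB(Y)^k\gamma_k$, where $k$ is a multi-index and $\gamma_k$ is independent of $Y$. Define a distribution on $(\RR/\ZZ)^l$ by
\[ \Dh(\gamma)=\sum_k(\partial/\partial s)^k\,s_*\gamma_k, \]
where $s_*$ pushes forward the part of top degree as a measure. Its Fourier coefficient at $\zeta$ is $(\det B')^{-1}\int_N\gamma e^{-\ip{\zeta}{s}}$ evaluated at $B^{-1}(\zeta)$. Thus our series is $\Dh(u\eta e^\omega)$. By Stokes' theorem the same expression shows that $\Dh(d_B\gamma)=0$, where $d_B=d_Y-\ip{B(Y)}{ds}$. Since $\Dh$ is local in $s$, we may compute it near $s_0$ after discarding any term $d_B\gamma$ with $\gamma$ defined and properly supported over a neighbourhood of $s_0$.

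Over a product $U\times\Delta'$ of small balls about $s_0$ and $0$ the map $(s,v)$ is a proper submersion, so it is equivariantly the projection from $Z\times U\times\Delta'$. Take the Thom form to be supported in $\Delta'$. Let $\theta=(\theta_1,\dots,\theta_l)$ be a connection on $Z\to Z/\Tb$, with curvature $\Theta=d\theta$, so that $d_Y\theta=\Theta-Y$. Put
\[ H=\int_0^1B'\bigl(Y+t(\Theta-Y)\bigr)\,dt,\qquad
\nu=\ip{ds}{H\theta}+\ip{s-s_0}{B(\Theta)}. \]
Then $d_Y(H\theta)=B(\Theta)-B(Y)$, so $\nu$ satisfies \eqref{e:omega}. Also $\nu$ vanishes on $Z$. Hence $\eta e^{\omega-\nu}$ is closed, and equals $\eta_0+d_Y\sigma$, where $\eta_0$ is a form on $Z/\Tb$ representing $\eta e^\omega|_Z$. Therefore
\[ u\eta e^\omega=ue^\nu\eta_0+d_B(ue^\nu\sigma). \]
In the top degree part of the first term, $u$ supplies the differentials along $\Delta'$. The $ds_j$ can only come from $\ip{ds}{H\theta}^l/l!=\pm\det H\,ds_1\cdots ds_l\,\theta_1\cdots\theta_l$. So the pushforward of this term is
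\[ \pm\int_{Z/\Tb}\eta_0\,\det H\;e^{\ip{s-s_0}{B(\Theta)}}. \]
To obtain $\Dh$ we divide by $\det B'(Y)$ and replace $B(Y)$ by $\partial/\partial s$. This operator acts on the exponential as $B(\Theta)$, so the effect is to put $Y=\Theta$. Then $H=B'(\Theta)$ and the determinants cancel. What remains is smooth in $s$ and equals $\pm\int_{Z/\Tb}\eta_0$ at $s_0$.
\end{pf}

\subsection{Iterated residues}

From now on $l=n-1$. For $X\in\CC^n$ put $Y_j=X_j-X_{j+1}$, and let $\cD=\prod_{i<j}(X_i-X_j)$ be the product of the $n_+=n(n-1)/2$ positive roots. Write
\[ \Res=\res_{Y_1=0}\cdots\res_{Y_{n-1}=0}, \]
where the residue in $Y_{n-1}$ is taken first. Let $W_{n-1}$ be the group of permutations of the first $n-1$ coordinates, acting on functions by $(w\phi)(X)=\phi(w^{-1}X)$. On the affine space
\[ \fa=\{c\in\RR^n:c_1+\dots+c_n=d\} \]
we use the coordinates $s_j(c)=c_1+\dots+c_j$ for $1\le j\le n-1$. We call $c$ \emph{generic} if no nonempty proper subset of its entries has integral sum. Braces denote fractional parts.

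Let $\phi$ be a polynomial in $Y$ divided by a power of $\cD$. Define a distribution on $\fa$ by
\[ \Ber_\phi(c)=\sum_\lambda\phi(2\pi i\lambda)\,e^{2\pi i\ip{\lambda}{c}}, \]
where $\lambda$ runs over the elements of $\ZZ^n/\ZZ(1,\dots,1)$ with distinct entries.

\begin{lemma}[Szenes \cite{Sz}; cf.\ {\cite[\S2]{JK}}]\label{l:Sz}
On the set of generic points,
\[ \Ber_\phi(c)=\sum_{w\in W_{n-1}}\Res\Bigl((w\phi)\prod_{j=1}^{n-1}\frac{e^{\{s_j(wc)\}Y_j}}{1-e^{Y_j}}\Bigr). \]
\end{lemma}

\begin{pf}
Let $\psi(y)$ be a rational function whose poles lie in a finite set $P\subset2\pi i\ZZ$. As distributions in $t\in\RR\setminus\ZZ$,
\begin{equation}\label{e:one}
\sum_{y\in2\pi i\ZZ\setminus P}\psi(y)e^{ty}=\sum_{y_0\in P}\res_{y=y_0}\frac{\psi(y)e^{\{t\}y}}{1-e^y}.
\end{equation}
If $\psi=O(y^{-2})$ at infinity this is the residue theorem. In general we may add $0$ to $P$, which changes both sides equally. We then apply the known case to $\psi/y^k$ and differentiate $k$ times in $t$.

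We now use induction on $n$, the case $n=1$ being trivial. The series converges absolutely against test functions, so we may fix $\lambda_1,\dots,\lambda_{n-1}$ and sum first over $\lambda_n$. By \eqref{e:one} with $y=X_n$ and $t=c_n$, this gives one residue at $X_n=X_i$ for each $i<n$. For $i=n-1$ substitute $X_n=X_{n-1}-Y_{n-1}$ and use $1-\{c_n\}=\{s_{n-1}(c)\}$. The contribution of these residues becomes
\[ \Ber_{\phi'}(c_1,\dots,c_{n-2},c_{n-1}+c_n),\qquad
\phi'=\res_{Y_{n-1}=0}\frac{\phi\,e^{\{s_{n-1}(c)\}Y_{n-1}}}{1-e^{Y_{n-1}}}. \]
Here $\phi'$ is a polynomial in $\{s_{n-1}(c)\}$ whose coefficients are functions of the permitted kind in $X_1,\dots,X_{n-1}$, and the new point is generic. By induction we obtain the terms of the formula for which $w$ fixes $n-1$. For any other $i$, first transpose $i$ and $n-1$ in both $\phi$ and $c$. This gives the terms with $w(i)=n-1$.
\end{pf}

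\subsection{Wall crossing}

The following result of Guillemin and Kalkman will be used only in \S6. Moment maps are normalised so that a representation with weights $w_j$ has moment map a positive multiple of $\sum w_j|z_j|^2$. Quotients carry their symplectic orientations, and integrals over them are orbifold integrals.

\begin{prop}[\cite{GK}]\label{p:GK}
Let $S$ be a Hamiltonian $\Tb$-manifold whose moment map $\mu$ is proper over a neighbourhood of a segment $[a,b]\xi$, with $\xi$ rational. Suppose that the stabilisers over the endpoints are finite, and that every infinite stabiliser over the segment has as its identity component a circle $T_1$ on whose Lie algebra $\xi\ne0$. Then for $\eta\in H^*_{\Tb}(S)$,
\[ \int_{\mu^{-1}(b\xi)/\Tb}\eta-\int_{\mu^{-1}(a\xi)/\Tb}\eta
=\sum_{T_1,F}\int_{F\git(\Tb/T_1)}\res_{X_1=0}\frac{\eta}{e_F}. \]
Here $F$ runs over the components of $S^{T_1}$ whose images meet the segment, $F\git(\Tb/T_1)$ is the reduction at the meeting point, and $e_F$ is the equivariant Euler class of the normal bundle.
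\end{prop}

In wall crossing terms $X_1$ denotes the generator of $H^2(BT_1;\ZZ)$ with the same sign as $\xi$. One chooses a splitting $\Tb\cong T_1\times\Tb/T_1$, expands in descending powers of $X_1$, and takes the coefficient of $X_1^{-1}$.

\section{Moduli spaces of bundles and their cohomology}

Let $m=n^2(g-1)+1$ be the complex dimension of $\mnd$, and fix $p\in\Sigma$. Let $\cC$ be the space of holomorphic structures on a hermitian bundle of rank $n$ and degree $d$, let $\cC^{ss}$ be its semistable part, and let $\Gb$ be the gauge group modulo scalars. The gauge transformations with determinant $1$ at $p$ form a finite central extension of $\Gb$, which acts on the universal bundle $\UU$ over $\cC\times\Sigma$. By \cite{AB} the ring $\cH=H^*_{\Gb}(\cC;\CC)$ is freely generated, as a graded commutative algebra, by
\[ a_r=c_r(\UU)/[p],\quad f_r=c_r(\UU)/[\Sigma]\quad(2\le r\le n),\qquad b_r^j=c_r(\UU)/\alpha_j\quad(1\le r\le n), \]
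where $\alpha_1,\dots,\alpha_{2g}$ is a basis of $H_1(\Sigma)$. With this normalisation $c_1(\UU)/[p]=0$.

Let $\pt\in H^{2m}_{\Gb}(\cC^{ss})$ be the pullback of the class of a point in $H^{2m}(\mnd)$, and let $\kappa:H^*_{\Gb}(\cC^{ss})\to\IH^*(\mnd)$ be the Kirwan map. As in \cite[\S5]{JKKW}, let $V(n,d)\subset H^*_{\Gb}(\cC^{ss})$ be Kiem's subspace, defined by truncation along the strata of strictly polystable bundles. We need only the following property of it.

\begin{theorem}[{\cite[(1.1)--(1.3) and \S\S5--7]{Kiem}}]\label{t:Kiem}
The map $\kappa$ restricts to an isomorphism $V(n,d)\cong\IH^*(\mnd)$. If $\alpha,\beta\in V(n,d)$ have degrees adding up to $2m$, then $\alpha\beta=\ip{\kappa(\alpha)}{\kappa(\beta)}\,\pt$.
\end{theorem}

Signs will be fixed using the class $\vartheta=-\mathrm{ch}_2(\UU)/[\Sigma]$, which differs from $f_2$ by a quadratic expression in the $b_1^j$. By Riemann--Roch, a positive multiple of $\vartheta|_{\cC^{ss}}$ is the pullback of the class of a determinantal line bundle, which is ample on $\mnd$ (see for example \cite{ABBLT}). Hence
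\begin{equation}\label{e:pos}
\vartheta^m|_{\cC^{ss}}\ \text{ is a positive multiple of }\ \pt.
\end{equation}

Let $T$ be the diagonal torus of $K=SU(n)$, with weights $X_1,\dots,X_n$ on $\CC^n$, so that $\sum X_i=0$. For $\bd\in\fa\cap\ZZ^n$, consider over $\Jac^n\times\Sigma$ the sum of the Poincar\'e bundles of degrees $d_1,\dots,d_n$, trivial over $p$, on which $T$ acts with these weights. Substituting it for $\UU$ defines a homomorphism
\[ \cH\to H^*(\Jac^n)[Y],\qquad\eta\mapsto\eta_\bd. \]
For $c\in\fa$ define $\bd(c)\in\fa\cap\ZZ^n$ by $s_j(\bd(c))=\lfloor s_j(c)\rfloor$.

Let $\tau_r$ be the $r$th elementary symmetric polynomial on $\CC^n$, and put
\[ q=\tau_2+\sum_{r=3}^n\delta_r\tau_r,\qquad f_q=f_2+\sum_{r=3}^n\delta_rf_r,\qquad
B_j=\frac{\partial q}{\partial X_{j+1}}-\frac{\partial q}{\partial X_j}. \]
We restrict the derivatives of $q$ to $\sum X_i=0$ and regard them as polynomials in $Y$. Since $q$ is symmetric, the map $B$ commutes with permutations of the $X_i$, and
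\begin{equation}\label{e:unit}
B_i+\dots+B_{j-1}=(X_i-X_j)\cdot(\text{a polynomial congruent to $1$ modulo }\delta)
\end{equation}
for $i<j$. In particular $B(Y)\equiv Y$. Summation by parts gives
\begin{equation}\label{e:parts}
\ip{\nabla q}{c-c'}=-\ip{B}{s(c)-s(c')}\qquad(c,c'\in\fa).
\end{equation}

We can now write down the residue. If $Q$ is a polynomial in the $a_r$ and $b_r^j$ and $c$ is generic, let
\begin{equation}\label{e:R}
R_c(Q)=\sum_{w\in W_{n-1}}\Res\frac{\int_{\Jac^n}(Q\,e^{f_q})_{\bd(wc)}}{\cD^{2g-2}\prod_{j=1}^{n-1}(e^{B_j}-1)},
\end{equation}
where the fraction is first expanded in $\delta$. For $\bk=(k_2,\dots,k_n)$ put $f^\bk=\prod f_r^{k_r}$, $\bk!=\prod k_r!$ and $\delta^\bk=\prod_{r\ge3}\delta_r^{k_r}$. Any $\eta\in\cH^{2m}$ is uniquely of the form $\sum_\bk Q_\bk f^\bk/\bk!$, with $Q_\bk$ homogeneous polynomials in the $a_r$ and $b_r^j$. We set
\begin{equation}\label{e:I}
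I_c(\eta)=\frac{(-1)^{n_+(g-1)+(n-1)(d-1)}}{n!}\sum_\bk\mathrm{Coeff}_{\delta^\bk}\,R_c(Q_\bk).
\end{equation}

\section{Intersection theory on nonsingular quotients}

\subsection{A neighbourhood of the maximal torus}

Let $K$ act by conjugation on $U(n)^{2g}$, and put
\[ \Phi:U(n)^{2g}\to K,\quad\Phi(h)=\prod_{j=1}^g[h_{2j-1},h_{2j}],\qquad Z_c=\Phi^{-1}(e^{2\pi ic})\quad(c\in\fa). \]
Here vectors are identified with diagonal matrices. The torus $\Tb=T/\ZZ_n$ acts on $Z_c$, and the simple roots $Y_j$ identify it with $(\RR/\ZZ)^{n-1}$ as in \S2.

At an irreducible $h$ the group $PU(n)$ acts freely and $\Phi$ is a submersion \cite{Go}. On any subspace invariant under $h$ the determinant of $\Phi(h)$ is $1$. So if $c$ is generic every point of $Z_c$ is irreducible, and $Z_c/\Tb$ is a compact manifold. We orient it using orientations of $U(n)^{2g}$, $K$ and $\Tb$.

Let $\Delta$ be a ball about $0$ in the space of off-diagonal skew-hermitian matrices, regarded as a complex representation whose weights are the positive roots. Take it so small that $(t,v)\mapsto e^vt$ embeds $T\times\Delta$ as an open subset of $K$, and let $N$ be the preimage of this subset under $\Phi$. On $N$ we can write
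\[ \Phi(h)=e^{v}e^{2\pi i\mu},\qquad v\in\Delta,\quad\mu\in\fa, \]
where $\mu$ is determined up to an integer vector. The pairs $(h,\mu)$ form a covering $\tilde N$ of $N$, and $s=s(\mu)$ gives a proper map $(s,v):N\to(\RR/\ZZ)^{n-1}\times\Delta$. We identify $Z_c$ with the subset $\{v=0,\ \mu=c\}$ of $\tilde N$. The tuples of diagonal matrices form a copy of $\Jac^n$ in $N$, on which $s=0$ and $v=0$. Its lifts to $\tilde N$ are the sets $\Jac^n\times\{\bd\}$ with $\bd\in\fa\cap\ZZ^n$.

\subsection{The universal bundle}

\begin{lemma}\label{l:U}
There is a $T$-equivariant bundle $\UU$ on $\tilde N\times\Sigma$ whose classes $a_r$ and $b_r^j$ are represented by closed equivariant forms on $N$, and whose class $f_q$ is represented by
\[ \omega+\ip{\nabla q(X)}{\mu}, \]
where $\omega$ is an equivariant form on $N$ satisfying \eqref{e:omega}. The class defined by $\eta\in\cH$ restricts to $\eta_\bd$ on $\Jac^n\times\{\bd\}$.
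\end{lemma}

\begin{pf}
Let $\Sigma^\circ$ be the complement of an open disc about $p$, and let $t\in\RR/\ZZ$ parametrise its oriented boundary. The flat bundles defined by the representations $h$ of the free group $\pi_1(\Sigma^\circ)$ form an equivariant bundle on $N\times\Sigma^\circ$. On a collar of the boundary its sections are the $\CC^n$-valued functions with $\sigma(t+1)=\Phi(h)\sigma(t)$. Choose a smooth function $\chi$ on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Over $\tilde N$ the columns of
\[ e^{\chi(t)v}e^{2\pi it\mu} \]
form a frame on the collar, in which $T$ acts with weights $X_i$. We define $\UU$ by using this frame to attach a trivial bundle over the disc.

In this frame the flat connection along $\Sigma^\circ$ is $d+(2\pi i\mu+v')\,dt$, where the matrix $v'=\chi'(t)\,\mathrm{Ad}(e^{-2\pi it\mu})v$ is off-diagonal. Over $\tilde N$ times the collar take the invariant connection
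\[ d+(2\pi i\mu+\chi_1v')\,dt, \]
where $\chi_1$ is a radial cutoff function, equal to $0$ near the boundary and to $1$ near the other end of the collar. Changing $\mu$ by an integer vector $\mathbf e$ changes the frame by $e^{2\pi it\mathbf e}$ and leaves this connection unchanged, so it descends to $N$. Extend it to an invariant connection on $N\times\Sigma^\circ$ which, away from the collar, is the flat one along $\Sigma^\circ$. Over $\tilde N$ extend it across the disc as $d+2\pi i\chi_2\mu\,dt$, where $\chi_2$ is radial, equal to $1$ near the boundary and to $0$ near $p$.

Let $\Omega$ be the equivariant curvature, normalised so that $\tau_r(\Omega)$ represents $c_r(\UU)$. Then $a_r=\tau_r(X)$. The $b_r^j$ are integrals over loops in $\Sigma^\circ$, so they are defined on $N$, and so is $\omega=\int_{\Sigma^\circ}q(\Omega)$. On the disc $\Omega=X-d(\chi_2\mu\,dt)$, and since $dt\wedge dt=0$ we have
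\[ q(\Omega)=q(X)-\ip{\nabla q(X)}{d(\chi_2\mu\,dt)}. \]
The disc induces the opposite orientation on the boundary, so the integral of this form over it is $\ip{\nabla q(X)}{\mu}$. This gives the stated representative of $f_q$. As it is closed, \eqref{e:parts} gives $d_Y\omega=\ip{B}{ds}$.

Modulo $\delta$, the form $\omega$ is a $2$-form plus a function linear in $X$. That function is the integral of the polarisation of $\tau_2$, evaluated on the curvature along $\Sigma^\circ$ and on the $0$-form part of $\Omega$. Away from the collar the first argument is zero. On the collar the first is off-diagonal and the second is the diagonal matrix $X$. So the function vanishes, and \eqref{e:omega} holds.

Finally, over $\Jac^n\times\{\bd\}$ the construction splits into line bundles. The $i$th is the universal flat line bundle on the $i$th factor, modified over the disc by a connection whose Chern form has integral $d_i$.
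\end{pf}

Over $Z_c$ the bundle is extended across $p$ by a frame in which the flat connection is $d+2\pi ic\,dt$. This is the classical construction of holomorphic bundles from unitary representations. Put $c_0=(d/n,\dots,d/n)$. By the Narasimhan--Seshadri theorem \cite{NS}, $\UU|_{Z_{c_0}}$ is a family of semistable bundles inducing a homeomorphism $Z_{c_0}/K\cong\mnd$.

In \S6 we shall also use the Mehta--Seshadri theorem \cite{MS}. For generic $c$ near $c_0$ with distinct entries, it identifies $Z_c/\Tb$ with the moduli space of stable parabolic bundles with weights $-c_i$ at $p$, up to a common constant. Under this identification $\UU$ is the universal family and $X_i$ is the Chern class of the graded piece of weight $-c_i$.

\subsection{Localisation}

\begin{lemma}\label{l:loc}
Fix $Y\in A^{n-1}$, and let $\gamma$ be a compactly supported invariant form on $N$ with $d_Y\gamma=0$. Then
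\[ \cD^{2g}\int_N\gamma=\pm\int_{\Jac^n}\gamma, \]
with a sign independent of $Y$ and $\gamma$.
\end{lemma}

\begin{pf}
Let $z:N\to(\CC^{n_+})^{2g}$ be the equivariant map listing the entries above the diagonals of $h_1,\dots,h_{2g}$. A triangular unitary matrix is diagonal, so $z$ vanishes exactly on $\Jac^n$, and it does so transversally. Let $\mathrm{Th}$ be a Thom form on the target. By homotopy invariance and Stokes' theorem, $\int_N\gamma\wedge(tz)^*\mathrm{Th}$ is independent of $t\ge0$. At $t=0$ it is $\cD^{2g}\int_N\gamma$. For large $t$ the integrand is supported near $\Jac^n$, where $z$ provides normal coordinates. Rescaling these coordinates shows that the integral tends to $\pm\int_{\Jac^n}\gamma$.
\end{pf}

\subsection{Formulas for intersection pairings}

\begin{prop}\label{p:main}
For generic $c$ and $\eta\in\cH^{2m}$ we have
\[ \int_{Z_c/\Tb}\cD\,\eta=\pm\,n!\,I_c(\eta), \]
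with a sign independent of $\eta$.
\end{prop}

\begin{pf}
Let $Q$ be a polynomial in the $a_r$ and $b_r^j$, and put $\Psi=\int_{\Jac^n}Qe^\omega\in A[Y]$. By Lemma \ref{l:U},
\begin{equation}\label{e:Psi}
\Psi\,e^{\ip{\nabla q}{\bd}}=\int_{\Jac^n}(Qe^{f_q})_\bd
\end{equation}
for every $\bd$. Permuting the summands of the split bundle shows that $\Psi$ is symmetric in $X$.

Let $\psi\in A[Y]$, and apply Lemma \ref{l:DH} to the closed form $\cD\psi Q$, with $s_0=s(c)$. Write $\zeta_j=2\pi i(\lambda_j-\lambda_{j+1})$ and $Y=B^{-1}(\zeta)$. If two entries of $\lambda$ are equal, then $\cD$ vanishes at $Y$ by \eqref{e:unit}, and so $C_\zeta=0$. Otherwise its value is a unit of $A$, and we apply Lemma \ref{l:loc} to the integrand of $C_\zeta$, which is $d_Y$-closed by \eqref{e:omega}. On $\Jac^n$ we have $u=\cD$ and $s=0$. Therefore $C_\zeta=\pm\phi(2\pi i\lambda)$, where $\phi$ is defined by
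\[ \phi\circ B=\frac{\psi\,\Psi}{\cD^{2g-2}\det B'}. \]
By \eqref{e:unit}, $\phi$ is a polynomial divided by $\cD^{2g-2}$. We conclude that
\[ \int_{Z_c/\Tb}\cD\,\psi\,Q\,e^\omega=\pm\Ber_\phi(c). \]

Now use Lemma \ref{l:Sz} and substitute $B(Y)$ for $Y$. This does not change the iterated residue of a form of top degree. Indeed, the derivative in $t$ of its pullback by $Y+t(B(Y)-Y)$ is exact, and $\Res$ vanishes on exact forms. The Jacobian cancels $\det B'$, and with \eqref{e:parts} we obtain
\[ \int_{Z_c/\Tb}\cD\,\psi\,Q\,e^\omega
=\pm\sum_{w\in W_{n-1}}\Res\frac{(w\psi)\,\Psi\,e^{\ip{\nabla q}{\bd(wc)-wc}}}{\cD^{2g-2}\prod_j(e^{B_j}-1)}. \]
Both sides vanish if $\psi$ vanishes to high order at $0$, so $\psi$ may be a power series. Take $\psi=e^{\ip{\nabla q}{c}}$. Then $\psi e^\omega=e^{f_q}$ on $Z_c$ and $w\psi=e^{\ip{\nabla q}{wc}}$, so \eqref{e:Psi} gives
\[ \int_{Z_c/\Tb}\cD\,Q\,e^{f_q}=\pm R_c(Q). \]
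None of the signs depends on $Q$. Put $Q=Q_\bk$ and take the coefficient of $\delta^\bk$. Since $Z_c/\Tb$ has dimension $2m+2n_+$, only the term $f_2^{k_2}/k_2!$ of $e^{f_2}$ contributes on the left. Summing over $\bk$ completes the proof.
\end{pf}

\section{Pairings in intersection cohomology}

Suppose that $\eta\in\cH^{2m}$ restricts to $a\pt$ on $\cC^{ss}$, where $a\in\CC$. We shall show that $I_c(\eta)=a$ for generic $c$ near $c_0$. The reduction to the class of a point is as in \cite[\S5]{JKKW} and \cite[\S2]{BK}.

Choose an irreducible point of $Z_{c_0}$. The action of $PU(n)$ is free there, and $\Phi$ restricts to a submersion on a slice. So the orbit has a neighbourhood $PU(n)\times U\times U'$ on which $\Phi(k,x,y)=kyk^{-1}$. Here $U$ is a ball in $\mnd$ and $U'$ is an invariant neighbourhood of the central element $e^{2\pi ic_0}$. A compactly supported $2m$-form on $U$ with integral $1$ extends by zero to a closed equivariant form $\epsilon$ on $\Phi^{-1}(U')$, which represents $\pt$ on $Z_{c_0}$.

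The class $\eta-a\epsilon$ vanishes on the compact real algebraic set $Z_{c_0}$. By continuity of cohomology it vanishes on a $T$-invariant neighbourhood of $Z_{c_0}$ in $\tilde N$. As $\cH^{2m}$ has finite dimension, one neighbourhood serves for all such $\eta$. It contains $Z_c$ when $c$ is near $c_0$. The part of $Z_c/\Tb$ in our chart is $(T\backslash K)\times U$, and $\pm\cD$ is the Euler class of $T\backslash K$. Hence $\int_{Z_c/\Tb}\cD\eta=\pm n!\,a$, and Proposition \ref{p:main} gives
\[ I_c(\eta)=\pm a \]
with a sign independent of $\eta$.

By \eqref{e:pos}, to see that the sign is $+$ it is enough to check that $I_c(\vartheta^m)\ge0$. The class $\vartheta_\bd+\ip{\bd}{X}$ is the product principal polarisation of $\Jac^n$, so $\int_{\Jac^n}e^{\vartheta_\bd}=e^{-\ip{\bd}{X}}$. For $\eta=\vartheta^m/m!$ no $f_r$ with $r\ge3$ occurs and $\sum Q_\bk=e^{\vartheta-f_2}$. Thus the sum in \eqref{e:I} is
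\[ \sum_{w\in W_{n-1}}\Res\frac{e^{-\ip{\bd(wc)}{X}}}{\cD^{2g-2}\prod_j(e^{Y_j}-1)}
=(-1)^{n-1}\sum_\lambda\frac{e^{2\pi i\ip{\lambda}{c_0}}}{\cD(2\pi i\lambda)^{2g-2}}. \]
The equality follows by letting $c$ tend to $c_0$ along a segment in Lemma \ref{l:Sz}, as the series converges absolutely.

Put $\rho=(n-1,\dots,1,0)$. A strictly decreasing $\lambda$ corresponds to the irreducible representation $V$ of $K$ with highest weight $\lambda-\rho$ and dimension $\cD(\lambda)/\cD(\rho)$. We have $e^{2\pi i\ip{\rho}{c_0}}=(-1)^{(n-1)d}$, and the denominators have sign $(-1)^{n_+(g-1)}$. These signs and the factor $(-1)^{n-1}$ cancel the sign in \eqref{e:I}. So $I_c(\vartheta^m)$ is a positive multiple of
\[ \sum_V\frac{\mathrm{tr}_V(e^{2\pi ic_0})}{(\dim V)^{2g-1}}. \]
By Frobenius' formula this is the value at $e^{2\pi ic_0}$ of the continuous density of a product of $g$ commutators of independent Haar-distributed elements of $K$. It is therefore nonnegative, as required. In view of Theorem \ref{t:Kiem} we may take $\eta=\alpha\beta$, and we arrive at the first main result.

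\begin{theorem}\label{t:IH}
Let $\alpha,\beta\in H^*_{\Gb}(\cC)$ have degrees adding up to $\dim_\RR\mnd$, and suppose that their restrictions to $\cC^{ss}$ lie in $V(n,d)$. Write $\alpha\beta=\sum_\bk Q_\bk f^\bk/\bk!$ as in \S3. Then for every generic $c$ sufficiently close to $c_0$, the pairing $\ip{\kappa(\alpha)}{\kappa(\beta)}$ in $\IH^*(\mnd)$ is $I_c(\alpha\beta)$, that is,
\[ \frac{(-1)^{n_+(g-1)+(n-1)(d-1)}}{n!}\sum_\bk\mathrm{Coeff}_{\delta^\bk}\sum_{w\in W_{n-1}}
\Res\frac{\int_{\Jac^n}(Q_\bk\,e^{f_q})_{\bd(wc)}}{\cD^{2g-2}\prod_{j=1}^{n-1}(e^{B_j}-1)}. \]
\end{theorem}

\begin{rem}\label{r:sign}
In \cite[Theorem 33]{JKKW} the integral over $\Jac^n$ is written as $\int_{(S^1)^{2g}}\int_{T^{2g}}$, using the determinant fibration. The split bundles of degrees $\bd(wc)$ are labelled there by $-[[w\tilde c]]=\bd(wc)-wc$. We restrict the class $f_q$ itself to this family, so $c$ enters only through integer parts. The expression $-B(-X)$ printed there is our $B$ for the polynomial $q(-X)$, which corresponds to the opposite sign convention for Chern roots.

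The factor $(-1)^{(n-1)(d-1)}$ does not appear in \cite{JKKW} (compare the sign in \cite{Bu}). It is $1$ unless $n$ and $d$ are both even, and then it is needed. For example, when $n=g=2$ and $d=0$ we find $I_c(\vartheta^5)=\frac{5!}{2}\res_{Y=0}Y^{-2}(e^Y-1)^{-1}=5$. Without the factor this power of an ample class would be $-5$.
\end{rem}

\section{Pairings on the partial desingularisation}

We compare the two sides of each blow-up, following the plan of \cite[\S8]{JKKW1}. A single ray is used throughout, so that the walls can be found from one identity between weights.

Let $M_0$ be the variety of semistable bundles $E$ with a basis of $E_p$, on which $G=PGL(n;\CC)$ acts. An automorphism of a semistable bundle which is trivial at $p$ is trivial. So $M_0$ is a free quotient of the frame bundle over the usual semistable Quot scheme. It is nonsingular, and $M_0\to\mnd$ is a good quotient. As this map is affine, we can embed $M_0$ equivariantly in a projective space, as a closed subset of the locus where certain invariant coordinates do not all vanish. The quotient of the closure $\bar M_0$ is irreducible and contains the complete variety $\mnd$ as an open subset. Hence $\bar M_0^{ss}=M_0$.

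Kirwan's construction \cite{K2,K3} now gives polarised projective $G$-varieties $(\bar M_k,L_k)$ for $0\le k\le\ell$, with nonsingular semistable sets $M_k$. Here $\bar M_{k+1}$ is the blow-up of $\bar M_k$ along the closure of the nonsingular subvariety $G\cdot M_k^R$, where $R$ is a connected reductive stabiliser of maximal dimension. Its polarisation is $L_{k+1}=L_k(-\varepsilon_k\cE)$, where $\cE$ is the exceptional divisor and $\varepsilon_k>0$ is small and rational. The preimage $\hat M_k$ of $M_k$ is nonsingular and contains $M_{k+1}$, and neither depends on $\varepsilon_k$. All points of $M_\ell$ are stable, and $\tmnd=M_\ell/G$. Let $\mu_k$ be the moment map for $K$ on $\bar M_k$.

Consider the Lie algebras of the stabilisers in $\Tb$ of points of the $M_k$, and the kernels of the weights of such stabilisers on $\mathcal O(\cE)$ at points of the $\hat M_k$. These form a finite set of subspaces. Fix a rational vector $\xi$ with distinct entries and sum zero, which vanishes on no nonzero subspace in this set, and such that $c_0+t\xi$ is generic for small $t>0$. This excludes finitely many hyperplanes. In this section we call a root positive if it is positive on $\xi$, which changes $\cD$ at most by a sign. Put
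\[ P_k(t)=\mu_k^{-1}(t\xi)/\Tb. \]
For rational $t>0$ this is a geometric invariant theory quotient of $\bar M_k\times K/T$ by $G$ \cite{K1}.

Choose $t_0,\varepsilon_0,t_1,\varepsilon_1,\dots,t_\ell$ in this order, each positive, rational and sufficiently small. Since $\mu_k^{-1}(0)\subset M_k$, and since $\mu_{k+1}$ tends uniformly to the pullback of $\mu_k$ as $\varepsilon_k\to0$, we may assume that
\[ \mu_k^{-1}([0,t_k]\xi)\subset M_k,\qquad\mu_{k+1}^{-1}([0,t_k]\xi)\subset\hat M_k. \]

If $\lambda\in\operatorname{Lie}\Tb$ fixes a point, the $\lambda$-component of the moment map there is minus the weight of $\lambda$ on the polarisation. The weight on $L_k$ is zero at points of $M_k$, because some invariant section is nonzero there. By the choice of $\xi$, the stabilisers on $\mu_k^{-1}(t_k\xi)$ are therefore finite. Likewise, if $\lambda$ fixes $x\in\hat M_k$ and the diagonal part of $\mu_{k+1}(x)$ is $t\xi$ with $t>0$, then
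\begin{equation}\label{e:weight}
t\ip{\xi}{\lambda}=\varepsilon_k\cdot\bigl(\text{weight of $\lambda$ on }\mathcal O(\cE)_x\bigr).
\end{equation}
Thus $\xi$ vanishes on the kernel of this weight, and that kernel must be zero. So if the stabiliser of $x$ is infinite, then $x\in\cE$ and its identity component is a circle $T_1$ on whose Lie algebra $\xi\ne0$. The component of $\hat M_k^{T_1}$ through $x$ is then $\PW$, where $\mathcal W$ is a $T_1$-eigenbundle of the normal bundle to $G\cdot M_k^R$, taken over a component of the $T_1$-fixed set of $G\cdot M_k^R$.

Fix $\eta\in\cH^{2m}$ and put $J_k=\int_{P_k(t_k)}\cD\eta$. We first identify $J_\ell$ and $J_0$. The space $P_\ell(t_\ell)$ is the flag bundle $(M_\ell\times K/T)/G$ over the orbifold $\tmnd$, and $\cD$ is the Euler class along its fibres. Hence
\begin{equation}\label{e:last}
J_\ell=n!\int_{\tmnd}\eta.
\end{equation}

For $P_0(t_0)$ we use the Hilbert--Mumford criterion. As $t_0$ is small, a semistable point is a semistable bundle $E$ with a flag in $E_p$, and only one-parameter subgroups of weight zero on $L_0$ need be tested. These come from filtrations of $E$ by subbundles of slope $d/n$. The criterion requires each such proper subbundle to have smaller parabolic slope than $E$ for the weights $-c_i$, where $c=c_0+t_0\xi$. So $P_0(t_0)$ is the parabolic moduli space $Z_c/\Tb$ of \S4. It is connected, so Proposition \ref{p:main} gives $J_0=\pm n!\,I_c(\eta)$ with a sign independent of $\eta$. Over the stable part of $\mnd$ it is a flag bundle, so $J_0>0$ when $\eta=\vartheta^m$. We saw in \S5 that $I_c(\vartheta^m)>0$ too. Therefore
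\begin{equation}\label{e:first}
J_0=n!\,I_c(\eta).
\end{equation}

It remains to find $J_k-J_{k+1}$. Semistability and stability agree for the quotient $P_k(t_k)$. For small $\varepsilon_k$ the semistable set defining $P_{k+1}(t_k)$ is therefore the full preimage of the one defining $P_k(t_k)$ \cite{K2,Re}. This gives a birational morphism $P_{k+1}(t_k)\to P_k(t_k)$ compatible with the classes, so
\[ J_k=\int_{P_{k+1}(t_k)}\cD\eta. \]

Let $S\subset\hat M_k$ be the preimage under $\mu_{k+1}$ of a small neighbourhood of $[t_{k+1},t_k]\xi$ in the open Weyl chamber. By the cross-section theorem \cite{GS1}, $S$ is a Hamiltonian $\Tb$-manifold, and its symplectic normal bundle is trivial with the negative roots as weights. By \eqref{e:weight}, Proposition \ref{p:GK} applies to $S$ and this segment, and the fixed components $F$ are those of the intersections $S\cap\PW$.

Write $(-1)^{n_+}\cD=\cD'\cD''$, where $\cD'$ is the product of the negative roots which vanish on $T_1$. If $e_{\PW}$ is the equivariant Euler class of the normal bundle to $\PW$ in $\hat M_k$, then $e_{\PW}=e_F\cD''$ on $F$. Inside the reduction $\PW\git(\Tb/T_1)$, the compact reduction of $S\cap\PW$ is the transverse zero set of the off-diagonal part of $\mu_{k+1}$. This is a section of a bundle with Euler class $\cD'$. As in \cite[\S2]{JKKW}, integrals over $\PW\git(\Tb/T_1)$ are understood with $\cD'$ represented by a Thom form supported near this zero set. Proposition \ref{p:GK} now reads
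\[ J_k-J_{k+1}=\sum_{T_1,F}\int_{F\git(\Tb/T_1)}\res_{X_1=0}\frac{\cD\eta}{e_F}
=(-1)^{n_+}\sum_{T_1,\mathcal W}\int_{\PW\git(\Tb/T_1)}\res_{X_1=0}\frac{\cD^2\eta}{e_{\PW}}. \]
Summing over $k$ and using \eqref{e:last} and \eqref{e:first} gives the second main result.

\begin{theorem}\label{t:desing}
Let $\alpha,\beta\in H^*_{\Gb}(\cC)$ be any classes whose degrees add up to $\dim_\RR\mnd$, and let $c=c_0+t_0\xi$ be as above. The pairing of the classes which they induce on $\tmnd$ is
\[ I_c(\alpha\beta)-\frac{(-1)^{n_+}}{n!}\sum_{k=0}^{\ell-1}\ \sum_{T_1,\mathcal W}
\int_{\PW\git(\Tb/T_1)}\res_{X_1=0}\frac{\alpha\beta\,\cD^2}{e_{\PW}}, \]
where $I_c$ is the iterated residue \eqref{e:I}. The outer sum is over the blow-ups, that is, over the conjugacy classes of the stabilisers $R$. The inner sum is over the circles $T_1\subset\Tb$ and the $T_1$-eigenbundles $\mathcal W$ of the normal bundle to $G\cdot M_k^R$ for which the image of $\PW$ under the torus moment map is a wall meeting $(0,t_k]\xi$.
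\end{theorem}

\begin{rem}\label{r:factor}
This is \cite[Theorem 35]{JKKW}, with the factor $1/n!$ restored in front of the wall crossing terms. That factor does appear in \cite[(6.1) and (8.2)]{JKKW}. The further evaluation of these terms in \cite[\S\S7--8]{JKKW} is a separate calculation, which is not repeated here.
\end{rem}

\end{document}
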